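\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

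\title[Harmonic spinors on compact Lie groups]{Harmonic spinors for left-invariant metrics on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which representations of a compact simple Lie group occur in the kernel of the Dirac operator of a left-invariant metric. Every irreducible representation occurs, except for the trivial representation in rank one. The proof collapses the Dirac operator onto a subalgebra generated by one root, where it splits into explicit blocks, and uses the Weyl character formula to show that a topological degree is nonzero. It follows that every nonabelian compact connected Lie group, with any spin structure, has left-invariant metrics with arbitrarily many harmonic spinors. The same is shown for a class of homogeneous spaces that includes all Aloff--Wallach spaces and many Stiefel manifolds.
\end{abstract}

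\maketitle

\section{Introduction}

A spinor on a closed Riemannian spin manifold is harmonic if it lies in the kernel of the Dirac operator $D$. By the theorem of Lichnerowicz~\cite{L:1963} this kernel vanishes when the scalar curvature is positive. For a generic metric it is as small as the index theorem permits~\cite{ADH:2009}. Hitchin~\cite{H:1974} discovered that its dimension nevertheless depends on the metric, and is unbounded on the family of Berger metrics of $S^3=\SU(2)$. B\"ar~\cite{B:1996} extended this to the Berger spheres $S^{4m+3}$.

Metrics with harmonic spinors exist on every closed spin manifold of dimension $n\equiv 0,1,7 \pmod 8$ with $n\ge 7$~\cite{H:1974}, of dimension $n\equiv 3\pmod 4$~\cite{B:1996}, and more generally of dimension $n\ge 6$~\cite{CSS:2018}. These metrics come from gluing or from families of exotic diffeomorphisms, and the constructions give no control over their symmetries. They therefore leave open the homogeneous problem raised by Hitchin's example. Which compact Lie groups have a \emph{left-invariant} metric with harmonic spinors, and which representations can occur in $\ker D$? For $\SU(2)$ we refer to~\cite{H:1974,B:1992,KS:2022}. We know of no corresponding result for the family of compact simple groups. The metrics for which the Dirac operator is best understood, namely the bi-invariant and normal homogeneous ones, have positive scalar curvature and so provide no examples.

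In this paper we answer the first question for all compact connected groups and the second for all simple ones. The trivial spin structure on a Lie group is the one defined by a left-invariant frame. A compact group is called simple if its Lie algebra is simple. Our main result is the following.

\begin{theorem}\label{thm:simple}
Let $G$ be a compact connected simple Lie group with the trivial spin structure, and let $V$ be an irreducible complex representation of $G$. There is a left-invariant metric on $G$ for which $V$ occurs in $\ker D$, unless $G$ has rank one and $V$ is trivial. In that case there is no such metric.
\end{theorem}

In particular, every compact simple group of rank at least two has a left-invariant metric with a nonzero \emph{left-invariant} harmonic spinor. For arbitrary groups and spin structures we prove the following theorem.

\begin{theorem}\label{thm:groups}
Let $G$ be a nonabelian compact connected Lie group with any spin structure. Then $\dim\ker D$ is unbounded on the set of left-invariant metrics of $G$.
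\end{theorem}

The abelian case is classical: a flat torus has harmonic spinors exactly when its spin structure is trivial.

Both theorems are deduced from a criterion for homogeneous spaces $G/H$ in which $H$ is normalized by a maximal torus (Theorem~\ref{thm:criterion}). This criterion is only sufficient. We do not classify all homogeneous spaces with harmonic spinors, and in particular we obtain nothing for flag manifolds.

The proof combines several known ideas. We enlarge the metric in all root directions but one, which is an adiabatic limit in the sense of~\cite{BC:1989}. In the limit the Dirac operator splits into blocks that generalize those in Hitchin's calculation. The signed number of blocks of each kind is given by the character identity underlying Dirac induction~\cite{P:1972,GKRS:1998}. Finally, as in~\cite{H:1974,B:1996}, a kernel is forced by a topological invariant of a family of operators. Here the family is obtained by varying the metric along a torus, and the invariant is the Bott class of~\cite{ABS:1964}. All operators act on a fixed finite-dimensional space, so no analysis is needed to pass to the limit.

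The paper is organized as follows. In section~\ref{sec:dirac} we fix notation, recall the Dirac operator of a homogeneous space, and state the criterion. In section~\ref{sec:explicit} the Dirac operator is computed for a family of metrics, and its limit is decomposed into blocks. The criterion and Theorems~\ref{thm:simple} and~\ref{thm:groups} are proved in section~\ref{sec:proof}. Further homogeneous spaces are treated in section~\ref{sec:spaces}.

\section{Dirac operators on homogeneous spaces}\label{sec:dirac}

Root data are fixed in section~\ref{ss:roots}, and the Dirac operator is recalled in section~\ref{ss:dirac}. The topological invariant is reviewed in section~\ref{ss:degree}. The criterion is stated in section~\ref{ss:criterion}.

\subsection{Root data}\label{ss:roots}

Unless stated otherwise, $G$ is the product of a simply connected compact semisimple group and a torus. Every compact connected Lie group has a finite cover of this form. Fix a maximal torus $T$ and an invariant inner product $\inner{\cdot}{\cdot}$ on $\g$.

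We regard weights as elements of $\tor$, so that $t\in\tor$ acts on a vector of weight $\mu$ by $i\inner{\mu}{t}$. Let $R\supset R^+$ be the roots and the positive roots, $W$ the Weyl group, and $\alpha^\vee=2\alpha/|\alpha|^2$. The half sum $\rho$ of the positive roots is a weight of $T$. We have $\g=\tor\oplus\bigoplus_{\alpha\in R^+}\m_\alpha$, where $\m_\alpha$ has an orthonormal basis $u_\alpha,v_\alpha$ with
\begin{equation}\label{eq:brackets}
[t,u_\alpha]=\inner{\alpha}{t}v_\alpha,\qquad
[t,v_\alpha]=-\inner{\alpha}{t}u_\alpha,\qquad
[u_\alpha,v_\alpha]=\alpha .
\end{equation}
The irreducible representation of highest weight $\lambda$ is denoted by $V_\lambda$.

Let $H$ be a closed connected subgroup of $G$ that is normalized by $T$. The main case is $H=1$. In general
\[
\h=\s\oplus\bigoplus_{\alpha\in R_H\cap R^+}\m_\alpha,\qquad \s=\h\cap\tor,
\]
for a root subsystem $R_H\subset\s$. Let $\rho_H$ be the half sum of $R_H\cap R^+$. Let $\ta$ be the orthogonal complement of $\s$ in $\tor$, and $\m$ that of $\h$ in $\g$. Note that $H$ acts trivially on $\ta$.

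\begin{definition}
A root $\beta$ is \emph{free} if $\beta\pm\alpha\notin R\cup\{0\}$ for all $\alpha\in R_H$.
\end{definition}

A free root is orthogonal to $R_H$. If $H$ is abelian, then every root is free.

\subsection{The Dirac operator}\label{ss:dirac}

We assume that the isotropy representation lifts to $H\to\Spin(\m)$, and give $G/H$ the corresponding spin structure. For $H=1$ this is the trivial spin structure.

Let $g$ be an $H$-invariant inner product on $\m$, with orthonormal basis $X_1,\dots,X_n$. Let $\Sigma$ be the spinor module, with the convention $X\cdot X=-g(X,X)$. Spinors on $G/H$ are the $H$-equivariant maps $G\to\Sigma$. By the Peter--Weyl theorem they decompose as
\begin{equation}\label{eq:PW}
\bigoplus_V V^*\otimes (V\otimes\Sigma)^H ,
\end{equation}
where $(V,\pi)$ runs over the irreducible unitary representations of $G$.

By~\cite{B:1992}, the Dirac operator acts on the summand of $V$ as $1\otimes D_V$, where
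\begin{equation}\label{eq:dirac}
D_V=\sum_i \pi(X_i)\,X_i\cdot{}
+\frac14\sum_{i<j<k}(c_{ijk}+c_{jki}+c_{kij})\,X_i\cdot X_j\cdot X_k\cdot{}
\end{equation}
and $c_{ijk}=g([X_i,X_j]_\m,X_k)$. The general formula also has a term of Clifford degree one, which vanishes here because $G$ is compact. Thus $V^*$ occurs in $\ker D$ if and only if $D_V$ has a kernel on $(V\otimes\Sigma)^H$.

\subsection{The degree of a Hermitian family}\label{ss:degree}

Let $P$ be a Euclidean space of odd dimension $d$, and let $\BB\subset P$ be a closed ball. Let $F$ be a continuous family of Hermitian operators on a finite-dimensional space, parametrized by $\BB$ and invertible on $\partial\BB$. The positive eigenspaces form a vector bundle $E_F$ on $\partial\BB$. We evaluate its Chern character on the fundamental class and set
\[
\deg F=\inner{\ch\, E_F}{[\partial\BB]} .
\]
For $d=1$ this is the difference of the ranks at the two endpoints, that is, the spectral flow.

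Let $\Delta$ be an irreducible complex Clifford module for $P$. We describe it by a linear map $p\mapsto\gamma(p)$ into the Hermitian operators on $\Delta$, with $\gamma(p)^2=|p|^2$.

\begin{lemma}\label{lem:degree}
The degree has the following properties.
\begin{enumerate}
\item It is additive under direct sums, and $\deg(-F)=-\deg F$.
\item It is unchanged by small perturbations and by conjugation with a continuous unitary family.
\item If $F$ is invertible on all of $\BB$, then $\deg F=0$.
\item If $f$ is a diffeomorphism from a neighborhood of $\BB$ onto an open subset of $P$ that vanishes at an interior point of $\BB$, then $\deg(\gamma\circ f)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Chern character is additive and $E_F\oplus E_{-F}$ is trivial, which gives (1). The operations in (2) preserve the isomorphism class of $E_F$. In (3) the bundle extends over $\BB$. By~\cite{ABS:1964}, the positive eigenbundle of $\gamma$ on the unit sphere of $P$ represents a generator of the reduced K-theory of that sphere, so its Chern character evaluates to $\pm1$. Since $f/|f|$ has mapping degree $\pm1$ on $\partial\BB$, this gives (4).
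\end{proof}

\subsection{A criterion for harmonic spinors}\label{ss:criterion}

\begin{theorem}\label{thm:criterion}
Let $\beta$ be a free root, let $\eta\in\ta$ satisfy $\inner{\eta}{\beta}>0$, and let $j\ge1$ be an integer. Suppose that $\lambda$ is a dominant weight with
\begin{equation}\label{eq:condition}
\rho_H+\eta+j\beta\in W(\lambda+\rho).
\end{equation}
Then $V_\lambda^*$ occurs in $\ker D$ for some $G$-invariant metric on $G/H$.
\end{theorem}

A change of positive system preserves the orbit $W(\lambda+\rho)$ attached to the representation. It moves $\rho_H$ by an element of the Weyl group of $R_H$, which fixes $\eta$ and $\beta$. We may therefore assume that $\beta\in R^+$.

\section{Explicit form of the Dirac operator}\label{sec:explicit}

Fix a free root $\beta\in R^+$ and put $V=V_\lambda$. In section~\ref{ss:metrics} we compute $D_V$ for a family of metrics that depends on a parameter $\delta>0$. In section~\ref{ss:branching} the limit $\delta\to0$ is decomposed into blocks, and in section~\ref{ss:blocks} the blocks are brought into normal form.

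\subsection{A family of metrics}\label{ss:metrics}

Since $\beta$ is free, $\kk=\tor+\h+\m_\beta$ is a subalgebra, and its ideal $\h'=[\h,\h]$ commutes with $\m_\beta$. Let $\n$ be the orthogonal complement of $\kk$ in $\g$. Then
\[
\m=\ta\oplus\m_\beta\oplus\n,\qquad \n=\bigoplus_{\alpha\in R_\n}\m_\alpha,\qquad
R_\n=R^+\setminus(R_H\cup\{\beta\}).
\]

\begin{definition}
For $B\in\mathrm{GL}(\ta)$ and $\delta>0$, let $g_{B,\delta}$ be the inner product on $\m$ that makes these three summands orthogonal and equals
\[
\inner{B\,\cdot}{B\,\cdot}\ \text{on $\ta$},\qquad
\inner{\cdot}{\cdot}\ \text{on $\m_\beta$},\qquad
\delta^{-1}\inner{\cdot}{\cdot}\ \text{on $\n$}.
\]
\end{definition}

This inner product is invariant under both $H$ and $T$.

We realize the spinor modules of all these metrics on one space. Let $P=\ta$ if $\dim\ta$ is odd, and $P=\ta\oplus\R$ if it is even. Let $(\Delta,\gamma)$ be as in section~\ref{ss:degree}. In both cases $\Delta$ is an irreducible Clifford module for $\ta$.

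Let $\Sigma_\beta\otimes\Sigma_\n$ be the spinor module of $(\m_\beta\oplus\n,\inner{\cdot}{\cdot})$, written as a graded tensor product. We denote Clifford multiplication by $X$ on it by $\hat X$. The operators
\[
\epsilon_\alpha=-i\,\hat u_\alpha\hat v_\alpha\qquad(\alpha\in R_\n\cup\{\beta\})
\]
are commuting Hermitian involutions. Put
\[
\epsilon=\epsilon_\beta,\qquad \sigma=\prod_{\alpha\in R_\n}\epsilon_\alpha,\qquad \omega=\epsilon\sigma .
\]
Then $\omega$ anticommutes with every $\hat X$. Hence $\Sigma=\Sigma_\beta\otimes\Sigma_\n\otimes\Delta$ is a spinor module for $g_{B,\delta}$ if we let $t\in\ta$, $X\in\m_\beta$ and $Y\in\n$ act by
\[
-i\,\omega\otimes\gamma(Bt),\qquad \hat X\otimes1,\qquad \delta^{-1/2}\,\hat Y\otimes 1 .
\]

Let $(e_a)$ be the basis of $\n$ formed by the $u_\alpha,v_\alpha$. The algebra $\kk$ acts on $\Sigma_\n$ by the spin representation
\[
\nu(X)=\frac12\sum_{a<b}\inner{[X,e_a]}{e_b}\,\hat e_a\hat e_b .
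\]
Thus $E=V\otimes\Sigma_\n$ is a $\kk$-module under $\Pi=\pi+\nu$. The eigenspaces $E^\pm$ of $\sigma$ are submodules.

An element $t\in\tor$ acts on $V\otimes\Sigma$ by
\begin{equation}\label{eq:torus}
\pi(t)+\frac i2\sum_{\alpha\in R_\n\cup\{\beta\}}\inner{\alpha}{t}\,\epsilon_\alpha ,
\end{equation}
and $\h'$ acts through $\Pi$. Since $H$ is connected and $\h=\h'+\s$, we obtain
\[
(V\otimes\Sigma)^H=\bigoplus_{\eta\in\ta}\HH_\eta\otimes\Delta,
\]
where $\HH_\eta$ is the subspace of weight $\eta$ in $E^{\h'}\otimes\Sigma_\beta$. These spaces do not depend on $B$ or $\delta$.

\begin{proposition}\label{prop:formula}
Let $\bar\alpha$ denote the orthogonal projection of $\alpha$ to $\ta$. For the metric $g_{B,\delta}$, the operator $D_V$ preserves $\HH_\eta\otimes\Delta$ and acts on it by
\begin{equation}\label{eq:formula}
D(B,\delta)=\omega\otimes\gamma(B^{-T}\eta)
+\frac14\,\omega\epsilon\otimes\gamma(B\bar\beta)
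+\frac\delta4\sum_{\alpha\in R_\n}\omega\epsilon_\alpha\otimes\gamma(B\bar\alpha)
+A_\delta\otimes1 .
\end{equation}
Here $A_\delta$ is Hermitian, anticommutes with $\omega$, and is independent of $B$. It extends continuously to $\delta=0$, with
\[
A_0=\hat u_\beta\,\Pi(u_\beta)+\hat v_\beta\,\Pi(v_\beta).
\]
\end{proposition}

\begin{proof}
The operator~\eqref{eq:dirac} commutes with $\h$ and $\tor$ because the metric is invariant under $H$ and $T$. So it preserves $\HH_\eta\otimes\Delta$.

Let $(f_k)$ be an orthonormal basis of $(\ta,\inner{\cdot}{\cdot})$. We evaluate~\eqref{eq:dirac} in the $g_{B,\delta}$-orthonormal basis formed by $t_k=B^{-1}f_k$, by $u_\beta,v_\beta$, and by the $\sqrt\delta\,e_a$. Put $y_\beta=1$, and $y_\alpha=\delta$ for $\alpha\in R_\n$.

By~\eqref{eq:brackets}, the only triples containing $t_k$ that contribute to the cubic term are $(t_k,\sqrt{y_\alpha}\,u_\alpha,\sqrt{y_\alpha}\,v_\alpha)$. For such a triple the cyclic sum of structure constants is
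\[
2\inner{\alpha}{t_k}+y_\alpha\inner{B\bar\alpha}{f_k}.
\]
The first summands combine with $\pi(t_k)$ to give the operator~\eqref{eq:torus}, which is $i\inner{\eta}{t_k}$ on $\HH_\eta\otimes\Delta$. Multiplying by $-i\,\omega\otimes\gamma(f_k)$ and summing over $k$ yields the first term of~\eqref{eq:formula}. The second summands yield the next two terms.

The remaining terms of~\eqref{eq:dirac} involve only $\m_\beta\oplus\n$. For $X\in\{u_\beta,v_\beta\}$, the cyclic sum of the triple $(X,\sqrt\delta\,e_a,\sqrt\delta\,e_b)$ is $(2+\delta)\inner{[X,e_a]}{e_b}$. A triple of basis vectors in $\n$ has cyclic sum $3\sqrt\delta\,\inner{[e_a,e_b]}{e_c}$. The triples $(u_\beta,v_\beta,\sqrt\delta\,e_a)$ contribute nothing. Hence
\begin{align*}
A_\delta={}&\sum_{X\in\{u_\beta,v_\beta\}}\hat X\Bigl(\pi(X)+\bigl(1+\tfrac\delta2\bigr)\nu(X)\Bigr)\\
&+\sqrt\delta\,\Bigl(\sum_a\hat e_a\,\pi(e_a)
+\frac34\sum_{a<b<c}\inner{[e_a,e_b]}{e_c}\,\hat e_a\hat e_b\hat e_c\Bigr),
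\end{align*}
which has the stated properties.
\end{proof}

We use~\eqref{eq:formula} to define $D(B,0)$ as well. By continuity it preserves $\HH_\eta\otimes\Delta$, although it does not come from a metric.

\subsection{Branching from $\g$ to $\kk$}\label{ss:branching}

The operator $A_0$ is the algebraic Dirac operator of the root $\beta$. The next lemma is the rank one case of Parthasarathy's formula~\cite{P:1972}.

\begin{lemma}\label{lem:square}
Let $U\subset E^{\h'}$ be an irreducible $\kk$-module of highest weight $\xi-\beta/2$. On the subspace of weight $\eta$ in $U\otimes\Sigma_\beta$ we have $A_0^2=|\xi|^2-|\eta|^2$.
\end{lemma}

\begin{proof}
We have $A_0^2=-\Pi(u_\beta)^2-\Pi(v_\beta)^2+i\epsilon\,\Pi(\beta)$. The Casimir operator of $\tor+\m_\beta$ acts on $U$ by $|\xi|^2-|\beta|^2/4$. On vectors of weight $\mu$ in $U$ this gives
\[
A_0^2=|\xi|^2-\tfrac14|\beta|^2-|\mu|^2-\epsilon\inner{\mu}{\beta}
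=|\xi|^2-|\mu+\epsilon\beta/2|^2 .
\]
The total weight is $\mu+\epsilon\beta/2=\eta$.
\end{proof}

For the rest of this section, let $\eta$ and $j$ be as in Theorem~\ref{thm:criterion}. Pairing~\eqref{eq:condition} with $\beta^\vee$ shows that $\inner{\eta}{\beta^\vee}$ is a positive integer. For $l\ge0$, let $U_l$ be the irreducible $\kk$-module of highest weight $\eta+(l-\frac12)\beta$. It is trivial on $\h'$. Let $m_l^\pm$ be its multiplicity in $E^\pm$.

\begin{lemma}\label{lem:multiplicity}
We have $m_j^+-m_j^-=\pm1$.
\end{lemma}

\begin{proof}
This is an instance of the identity in~\cite{GKRS:1998}. The virtual $\kk$-module $E^+-E^-$ has character
\[
\ch\,V_\lambda\cdot\prod_{\alpha\in R_\n}(e^{\alpha/2}-e^{-\alpha/2}).
\]
By the Weyl character formula for $\g$, its product with the Weyl denominator of $\kk$ is $\sum_{w\in W}\mathrm{sgn}(w)\,e^{w(\lambda+\rho)}$. The half sum of the positive roots of $\kk$ is $\rho_H+\beta/2$. By the Weyl character formula for $\kk$, the number $m_j^+-m_j^-$ is therefore the coefficient of $e^{\rho_H+\eta+j\beta}$ in this sum. It is $\pm1$ by~\eqref{eq:condition}.
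\end{proof}

We now vary $B$ in a family with $\dim\ta$ parameters. Put $\kappa=\inner{\eta}{\beta}/4>0$ and fix a unit vector $e\in\ta$. Since $\inner{\eta}{\bar\beta}=4\kappa\ne0$, we have $\ta=\R\bar\beta\oplus(\ta\cap\eta^\perp)$. Fix a linear isomorphism $I:\ta\cap\eta^\perp\to\ta\cap e^\perp$. For $s>0$ and $z'\in\ta\cap e^\perp$, define $B=B(s,z')\in\mathrm{GL}(\ta)$ by
\[
B\bar\beta=4se,\qquad Bx=Ix-\frac s\kappa\inner{z'}{Ix}\,e\quad\text{for $x\in\ta\cap\eta^\perp$}.
\]
Pairing with $B\bar\beta$ and with the vectors $Bx$ shows that
\begin{equation}\label{eq:Beta}
B^{-T}\eta=\frac\kappa s\,e+z' .
\end{equation}

Let $P^+$ be the half space of points $se+z\in P$ with $s>0$ and $z\perp e$. Write $z=z'+q$ with $z'\in\ta$ and $q\perp\ta$. Thus $q=0$ if $\dim\ta$ is odd. For $\delta\ge0$, define a Hermitian family on $\HH_\eta\otimes\Delta$, parametrized by $P^+$, by
\[
\widetilde D_\delta(s,z)=D(B(s,z'),\delta)+\omega\otimes\gamma(q).
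\]
The last summand anticommutes with every term of~\eqref{eq:formula}. Hence
\begin{equation}\label{eq:suspension}
\widetilde D_\delta(s,z)^2=D(B(s,z'),\delta)^2+|q|^2 .
\end{equation}

\begin{definition}
Let $b_l\ge 0$ be given by $b_l^2=|\eta+l\beta|^2-|\eta|^2$. Let $\epsilon,\tau$ be anticommuting Hermitian involutions of $\C^2$. The \emph{blocks} are the families
\begin{align*}
F_0(s,z)&=\gamma\bigl((\kappa/s+s)e+z\bigr)&&\text{on $\Delta$},\\
F_l(s,z)&=\epsilon\otimes\gamma\bigl((\kappa/s)e+z\bigr)+1\otimes\gamma(se)+b_l\,\tau\otimes1
&&\text{on $\C^2\otimes\Delta$, for $l\ge1$}.
\end{align*}
\end{definition}

Since $\inner{\eta}{\beta}>0$, we have $0=b_0<b_1<b_2<\cdots$. The pair $(\epsilon,\tau)$ is unique up to unitary equivalence.

\begin{proposition}\label{prop:blocks}
The family $\widetilde D_0$ is unitarily equivalent to
\[
\bigoplus_{l\ge0}\Bigl(F_l^{\oplus m_l^+}\oplus(-F_l)^{\oplus m_l^-}\Bigr).
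\]
\end{proposition}

\begin{proof}
Decompose $(E^\pm)^{\h'}$ orthogonally into irreducible $\kk$-modules $U$. The weights of $\Sigma_\beta$ are $\pm\beta/2$. So $U$ contributes to $\HH_\eta$ exactly when it has one of the weights $\eta\pm\beta/2$, that is, when $U\cong U_l$ for some $l\ge0$.

The contribution of $U_0$ is a line, on which $\epsilon=1$ and $A_0=0$. For $l\ge1$ both weights occur in $U_l$, because $\inner{\eta}{\beta}>0$, and the contribution is a plane. The operator $A_0$ preserves this plane and anticommutes with $\epsilon$. By Lemma~\ref{lem:square} its square is $b_l^2$.

On each contribution $\sigma$ is a scalar $\pm1$, and $\omega=\sigma\epsilon$. On a plane put $\tau=\sigma A_0/b_l$. Then~\eqref{eq:formula} and~\eqref{eq:Beta} show that $\widetilde D_0$ acts as $\sigma F_l$.
\end{proof}

\subsection{Normal form of the blocks}\label{ss:blocks}

\begin{lemma}\label{lem:normal}
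Let $l\ge1$ and $r_l(s)=(\kappa^2/s^2+b_l^2)^{1/2}$. There is a continuous unitary family on $P^+$ that conjugates $F_l$ to
\begin{equation}\label{eq:normal}
\gamma\bigl((s+r_l(s))e+z\bigr)\ \oplus\ \gamma\bigl((s-r_l(s))e-z\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We omit tensor signs and put $C=\gamma(e)$. Define $\theta=\theta(s)\in(0,\pi/2)$ by $r_l\cos\theta=\kappa/s$ and $r_l\sin\theta=b_l$. Then
\[
F_l=sC+r_l\,C(\cos\theta\;\epsilon+\sin\theta\;\tau C)+\epsilon\gamma(z).
\]
The operator $J=\epsilon\tau C$ is skew-Hermitian and satisfies $J^2=-1$. It commutes with $C$ and with $\epsilon\gamma(z)$, since $z\perp e$. It anticommutes with $\epsilon$. Therefore
\[
\exp(-\theta J/2)\,\epsilon\,\exp(\theta J/2)=\epsilon\exp(\theta J)
=\cos\theta\;\epsilon+\sin\theta\;\tau C,
\]
and
\[
F_l=\exp(-\theta J/2)\,\bigl((s+r_l\,\epsilon)C+\epsilon\gamma(z)\bigr)\exp(\theta J/2).
\]
Restricting the middle factor to the two eigenspaces of $\epsilon$ gives~\eqref{eq:normal}.
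\end{proof}

The function $s-r_l(s)$ is an increasing diffeomorphism from $(0,\infty)$ to $\R$. Its zero $s_l$ is determined by
\begin{equation}\label{eq:zero}
s_l^2-\kappa^2/s_l^2=b_l^2 .
\end{equation}
Thus $F_0$ is invertible on $P^+$, while for $l\ge1$ the block $F_l$ is singular only at $s_le$. The points $s_le$ are distinct.

\begin{example}
Let $G=\SU(2)$ with the metric of the unit sphere, so that $|\beta|=2$, and let $H=1$. Here $\n=0$, and $B=\ell$ gives the Berger metric with fibers of length $2\pi\ell$. Write $\inner{\eta}{\beta^\vee}=p-q$ and $l=q$ with integers $p>q\ge1$. Then $s=\ell/2$, $\kappa=(p-q)/2$ and $b_l^2=4pq$. Equation~\eqref{eq:zero} becomes
\[
\ell^2=2\sqrt{4pq\,\ell^2+(p-q)^2},
\]
which is Hitchin's condition for a harmonic spinor~\cite{H:1974}.
\end{example}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

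Only finitely many blocks occur in Proposition~\ref{prop:blocks}. Choose a closed ball $\BB\subset P^+$ with center $s_je$ that contains the singular point of none of these blocks $F_l$ with $l\ne j$. Then $\widetilde D_0$ is invertible on $\partial\BB$.

By Lemma~\ref{lem:degree}(3), the blocks with $l\neq j$ have degree zero, and so does the first summand of~\eqref{eq:normal} for $l=j$. The second summand has degree $\pm1$ by Lemma~\ref{lem:degree}(4). Hence $\deg F_j=\pm1$. Proposition~\ref{prop:blocks} and Lemma~\ref{lem:multiplicity} now give
\[
\deg\widetilde D_0=(m_j^+-m_j^-)\deg F_j=\pm1 .
\]

By Proposition~\ref{prop:formula}, $\widetilde D_\delta$ converges to $\widetilde D_0$ uniformly on $\BB$ as $\delta\to0$. So for all small $\delta>0$ the family $\widetilde D_\delta$ is invertible on $\partial\BB$ and has degree $\pm1$. By Lemma~\ref{lem:degree}(3) it has a kernel at some point $se+z$ of $\BB$. By~\eqref{eq:suspension}, the operator $D(B(s,z'),\delta)$ then has a kernel. This operator is a restriction of $D_V$ for the metric $g_{B(s,z'),\delta}$, so $V^*$ occurs in $\ker D$ for that metric. \qed

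\begin{corollary}\label{cor:three}
If $\inner{\lambda+\rho}{\beta^\vee}\ge3$ for some root $\beta$, then $V_\lambda^*$ occurs in $\ker D$ for some left-invariant metric on $G$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:criterion} with $H=1$, $j=1$ and $\eta=\lambda+\rho-\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

The operator $D_V$ depends only on the Lie algebra, the inner product and $V$. We may therefore assume that $G$ is simply connected. Since the statement is invariant under duality, it suffices to decide when $D_{V_\lambda}$ has a kernel for some metric.

Let $\beta^\vee$ be the highest coroot and $h$ the Coxeter number. Then
\[
\inner{\lambda+\rho}{\beta^\vee}=h-1+\inner{\lambda}{\beta^\vee},
\]
and the last term is positive for $\lambda\ne0$. We have $h\ge4$ except in types $A_1$ and $A_2$. So Corollary~\ref{cor:three} leaves only three cases.

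\smallskip
\emph{The standard representation of $\SU(2)$.}
Take $\eta=0$ in Proposition~\ref{prop:formula}. Here $\n=0$ and $\omega=\epsilon$, so
\[
D(B,\delta)=\tfrac14\,1\otimes\gamma(B\beta)+A_0\otimes1 .
\]
The space $\HH_0$ is a plane. On it $A_0$ anticommutes with $\epsilon$, and has eigenvalues $\pm|\beta|$ by Lemma~\ref{lem:square}. Hence $B=4$ gives a kernel.

\smallskip
\emph{The trivial representation of $\SU(3)$.}
Let $\alpha_1,\alpha_2$ be the simple roots, $\beta=\alpha_1+\alpha_2$ and $\eta=0$. The space $\HH_0$ is spanned by the two vectors on which
\[
(\epsilon_{\alpha_1},\epsilon_{\alpha_2},\epsilon_\beta)=\pm(1,1,-1).
\]
On these $\omega=\mp1$, so~\eqref{eq:formula} becomes
\[
D(B,\delta)=\frac{1-\delta}4\,1\otimes\gamma(B\beta)+A_\delta\otimes1 .
\]
Since $A_\delta$ anticommutes with $\omega$, its eigenvalues on $\HH_0$ are $\pm b(\delta)$ with $b(\delta)\ge0$. The metric $g_{1,1}$ is bi-invariant and has positive scalar curvature, so $b(1)>0$ by~\cite{L:1963}. Choose $\delta\ne1$ with $b(\delta)>0$, and then choose $B$ with $|1-\delta|\,|B\beta|=4b(\delta)$. The two summands of $D(B,\delta)$ act on different tensor factors, and both have the eigenvalues $\pm b(\delta)$. Hence $D(B,\delta)$ has a kernel.

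\smallskip
\emph{The trivial representation of $\SU(2)$.}
By~\cite[Section 4]{M:1976}, every left-invariant metric has an orthonormal basis in which $c_{123}$, $c_{231}$ and $c_{312}$ are positive. By~\eqref{eq:dirac}, $D_V$ is then a nonzero multiple of Clifford multiplication by $X_1X_2X_3$, and is invertible. \qed

\subsection{Proof of Theorem~\ref{thm:groups}}

Denote the given group by $G'$. Its spin structures correspond to the homomorphisms $\pi_1(G')\to\{\pm1\}$. Choose a finite cover $G\to G'$, with $G$ as in section~\ref{ss:roots}, on which the given spin structure becomes trivial. The kernel $\Gamma$ of the cover is central. There is a character $\chi:\Gamma\to\{\pm1\}$ such that the spinors on $G'$ are the maps $\psi:G\to\Sigma$ with
\[
\psi(xc)=\chi(c)\psi(x)\qquad(x\in G,\ c\in\Gamma).
\]
Hence the summand of $V$ in~\eqref{eq:PW} descends to $G'$ whenever $\Gamma$ acts on $V$ by $\chi$.

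Extend $\chi$ to a weight $\lambda_0$ of $T$. Since $W$ fixes $\Gamma$ pointwise, we may take $\lambda_0$ dominant. For $N\ge1$ let $\lambda=\lambda_0+2N\rho$. As $2\rho$ lies in the root lattice, $\Gamma$ acts on $V_\lambda$ by $\chi$. Since $G$ is nonabelian there is a positive root $\beta$, and $\inner{\lambda+\rho}{\beta^\vee}\ge3$. By Corollary~\ref{cor:three}, some left-invariant metric on $G'$ has $\dim\ker D\ge\dim V_\lambda$. This tends to infinity with $N$. \qed

\section{Homogeneous spaces}\label{sec:spaces}

In this section we apply Theorem~\ref{thm:criterion} with nontrivial isotropy. The space $G/H$ and its spin structure are as in section~\ref{sec:dirac}.

\begin{theorem}\label{thm:spaces}
Suppose that there is a free root $\beta\notin\s$ such that every root in $\s$ orthogonal to $\beta$ belongs to $R_H$. Then $\dim\ker D$ is unbounded on the set of $G$-invariant metrics of $G/H$.
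\end{theorem}

\begin{proof}
Let $S=\exp\s$, and let $\Lambda$ be the set of $\eta\in\ta$ for which $\rho_H+\eta$ is a weight of $T$. We first show that $\Lambda$ is nonempty. The restriction of $\rho-\rho_H$ to $\s$ is a weight of the $H$-module $\Sigma$, and hence a character of $S$. Extend it to a weight $\mu$ of $T$. Then $\rho-\rho_H-\mu\in\Lambda$. Consequently $\Lambda$ is a coset of the character lattice of $T/S$, which has full rank in $\ta$.

Let $\alpha\in R\cap\s$. If $\alpha\in R_H$, then $\inner{\rho_H+j\beta}{\alpha}=\inner{\rho_H}{\alpha}\ne0$ for all $j$. Otherwise $\inner{\beta}{\alpha}\ne0$. So we can fix $j\ge1$ such that $\rho_H+j\beta$ is orthogonal to no root in $\s$.

The roots outside $\s$, including $\beta$, define nonzero linear forms on $\ta$. By avoiding finitely many affine hyperplanes, we find $\eta\in\Lambda$ with $\inner{\eta}{\beta}$ arbitrarily large such that the weight $\rho_H+\eta+j\beta$ is regular. This weight lies in $W(\lambda+\rho)$ for a dominant weight $\lambda$. By Theorem~\ref{thm:criterion}, some invariant metric has $\dim\ker D\ge\dim V_\lambda$. By the Weyl dimension formula, $\dim V_\lambda$ tends to infinity with $\inner{\eta}{\beta}$.
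\end{proof}

\begin{example}\label{ex:spaces}
Theorem~\ref{thm:spaces} applies to the following spaces. Roots are written in the usual coordinates $\varepsilon_i$, and in (1)--(3) the subgroup acts on the last coordinates.
\begin{enumerate}
\item The complex Stiefel manifolds $\SU(n)/\SU(n-k)$ with $2\le k<n$, using $\beta=\varepsilon_1-\varepsilon_2$.
\item The quaternionic Stiefel manifolds $\Sp(n)/\Sp(n-k)$ with $1\le k\le n$, using $\beta=2\varepsilon_1$.
\item The real Stiefel manifolds $\Spin(n)/\Spin(n-2k)$ with $k\ge2$ and $n-2k\ge3$, using $\beta=\varepsilon_1-\varepsilon_2$.
\item All Aloff--Wallach spaces $\SU(3)/S^1$, using any root $\beta\notin\s$. Here no two roots are orthogonal.
\item The five-manifolds $(\SU(2)\times\SU(2))/S^1$, where the circle lies in neither factor. Here $\s$ contains no root.
\end{enumerate}
In (1)--(3) the isotropy representation lifts because $H$ is simply connected. In (4) and (5) it lifts because $H$ is a torus and $\rho$ is a weight of $T$.
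\end{example}

\begin{corollary}
Let $n\ge2$. A closed simply connected homogeneous Riemannian spin manifold of dimension $n$ with a nonzero harmonic spinor exists if and only if $n=3$ or $n\ge5$.
\end{corollary}

\begin{proof}
The group $\SU(2)$ and the spaces in Example~\ref{ex:spaces}(5) and (4) are simply connected and have dimensions $3$, $5$ and $7$. A Riemannian product has harmonic spinors if each factor does, and every $n\ge5$ is a sum of copies of $3$, $5$ and $7$.

In dimension $2$ the only candidate is the round sphere. A simply connected homogeneous Riemannian four-manifold is a symmetric space or a Lie group with a left-invariant metric~\cite{BB:1981}, and no simply connected compact Lie group has dimension $4$. In both dimensions the manifold is therefore a symmetric space of compact type. It has positive scalar curvature, and hence no harmonic spinors by~\cite{L:1963}.
\end{proof}

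\end{document}
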